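\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}
\def\cB{\mathcal B}
\def\ii{\mathrm i}
\def\ee{\mathrm e}
\def\d{\,{\rm d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Diamond conditions for wave observability]{Diamond conditions for spacetime observability of wave equations with variable coefficients on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the spacetime measurable sets on which the equation $\rho u_{tt}-(au_x)_x+qu=0$ on the circle is observable, for all analytic coefficients $\rho,a>0$ and $q\ge0$. This extends the theorem of Niu, Wang and Xiang for the free equation, where the criterion is the Geometric Control Condition (GCC) together with a symmetry condition.

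Unless the equation reduces to the free one, the symmetry condition has to be replaced by a new Diamond Condition. The reason is that the zero set of a wave is then a union of characteristic rectangles, no two of which are met by the same ray. The Diamond Condition alone characterizes unique continuation.

The new criterion is also necessary for every bounded potential, and sufficient for an open dense set of them. On tori of higher dimension, GCC and unique continuation together do not imply observability.
\end{abstract}

\maketitle

\section{Introduction}
Fix $T>0$, a measurable set $G\subset[0,T]\times\T$, and real analytic functions $\rho>0$, $a>0$, $q\ge0$ on $\T=\R/2\pi\Z$. The equation
\begin{equation}\label{eq:wave}
\rho\,\partial_t^2u-\partial_x(a\,\partial_xu)+qu=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1(\T)\times L^2(\T),
\end{equation}
is {\it observable} on $G$ if, for some $C>0$ and all real solutions,
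\begin{equation}\label{eq:obs}
E(u):=\int_\T\big(\rho|u_1|^2+a|\partial_xu_0|^2+q|u_0|^2\big)\d x\le C\iint_G|\partial_tu|^2\d x\d t.
\end{equation}

Niu, Wang and Xiang \cite{NWX} found all such sets $G$ when $\rho=a=1$ and $q=0$. We find them for every choice of the coefficients.

\subsection{Background and setting}

\subsubsection{Geometric control condition}
For cylinders $(0,T)\times\omega$ with $\omega$ open, observability is governed by the requirement that all rays enter $\omega$ before time $T$; see Bardos--Lebeau--Rauch \cite{BLR} and Burq--G\'erard \cite{BG}. Open sets that move in time are treated in \cite{CCM,LLTT}.

\subsubsection{Unique continuation}
A condition on rays gives observability up to a finite-dimensional space of invisible solutions. In the classical setting these solutions are smooth. Their space is then stable under $\partial_t$, which reduces the question to eigenfunctions \cite{BLR,LLTT}. For a measurable set, invisible solutions may have jumps and $G$ may have empty interior. Neither this argument nor Holmgren's theorem applies.

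\subsubsection{Spacetime measurable observation set}
Introduce the travel time and the null coordinates
\[
y(x)=\int_0^x\sqrt{\rho/a},\qquad L=y(2\pi),\qquad \xi=y+t,\qquad\eta=y-t.
\]
The coordinate $y$ identifies $\T$ with $\T_L=\R/L\Z$. We identify sets and functions on $\R\times\T$ with their lifts to the $(\xi,\eta)$-plane. These are invariant under $\tau(\xi,\eta)=(\xi+L,\eta+L)$. The two conditions of \cite{NWX} take the following form.

\begin{itemize}
\item[({\bf GCC})] There is $c_0>0$ such that, for almost every $s\in\R$, both $\{\eta:(s,\eta)\in G\}$ and $\{\xi:(\xi,s)\in G\}$ have measure at least $c_0$.
\item[({\bf OSC})] If $A,B\subset\R$ are measurable and $L$-periodic, and $\chi_A(\xi)=\chi_B(\eta)$ a.e.\ in $G$, then $A$ and $B$ are both null or both of full measure.
\end{itemize}

The main theorem of \cite{NWX} says that the free wave equation is observable exactly when both hold. Huang and Xiang \cite{HX} proved the analogue for the free equation on an interval. Both proofs use the fact that the two families of travelling waves do not interact in the interior. We know of no earlier criterion for an equation in which they do, even for the Klein--Gordon equation $\rho=a=q=1$. In two dimensions, Xiang \cite{X} and Niu--Xiang \cite{NX} used the boundary to construct unobservable sets satisfying GCC, in the disc and in all smooth bounded domains respectively.

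\subsection{The examples}\label{int:ex}
Let $T=L$. The checkerboard of \cite{NWX} is the set $G_1$ where $0\le t\le L$ and $\lfloor2\xi/L\rfloor-\lfloor2\eta/L\rfloor$ is even. It violates (OSC), but the Klein--Gordon equation is observable on it. In the other direction, let $G_2$ consist of the square $(L,2L)\times(0,L)$ and its translates under $\tau$. It satisfies (GCC) and (OSC), but the Klein--Gordon equation is not observable on it. Details are in Section \ref{sec:ex}.

\subsection{Diamond condition}

\begin{definition}
A {\it diamond} is a product $I\times J$ of nonempty bounded open intervals in the $(\xi,\eta)$-plane. A {\it diamond set} is a union
\[
\bigcup_{k\in K}\bigcup_{n\in\Z}(I_k+nL)\times(J_k+nL)
\]
of diamonds, where $K$ is at most countable (possibly empty), the intervals $I_k+nL$ are pairwise disjoint, and so are the intervals $J_k+nL$. It is a {\it full diamond} if $K=\{k\}$ and $|I_k|=|J_k|=L$.
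\end{definition}

Thus no ray on $\R\times\T$ enters a diamond set twice. The set $G_2$ is a full diamond.

\begin{itemize}
\item[({\bf DC})] $G$ is not contained, up to a null set, in any diamond set.
\item[({\bf DC}$_0$)] $G$ is not contained, up to a null set, in any diamond set other than a full diamond.
\end{itemize}

The Liouville transformation turns $\partial_tu$ into a solution of
\begin{equation}\label{eq:pot}
(\partial_t^2-\partial_y^2+V)v=0,\qquad(v,\partial_tv)|_{t=0}=(v_0,v_1)\in\cH:=L^2(\T_L)\times H^{-1}(\T_L).
\end{equation}
Potentials and solutions are real unless stated otherwise. Our first result shows that diamond sets are an obstruction for every potential.

\begin{proposition}[Invisible solutions]\label{prop:inv}
Let $V\in L^\infty(\R\times\T_L)$. If $G$ violates {\rm(DC)}, then \eqref{eq:pot} has a nonzero solution vanishing a.e.\ in $G$. If $G$ violates {\rm(DC$_0$)}, it has two linearly independent ones.
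\end{proposition}

\subsection{Unique continuation property}
For nonzero analytic potentials there is no other obstruction.

\begin{theorem}[Zero sets]\label{thm:zero}
Let $V=V(y)$ be real analytic on $\T_L$, with $V\not\equiv0$. The zero set in $\R\times\T_L$ of any nonzero solution of \eqref{eq:pot} coincides, up to a null set, with a diamond set. In particular its area is at most $L^2/2$.
\end{theorem}

For $V\equiv0$ the area can be infinite, as the checkerboard shows. We divide the equations \eqref{eq:wave} into three cases and attach a condition to each.
\begin{center}
\begin{tabular}{cll}
Case & Coefficients & Condition\\ \hline
I & $q\equiv0$ and $\rho a$ constant & (OSC)\\
II & $q\equiv0$ and $\rho a$ not constant & (DC$_0$)\\
III & $q\not\equiv0$ & (DC)
\end{tabular}
\end{center}
{\it Unique continuation} holds on $G$ if every solution of \eqref{eq:wave} with $\partial_tu=0$ a.e.\ in $G$ has $E(u)=0$.

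\begin{theorem}\label{thm:ucp}
Unique continuation holds on $G$ if and only if $G$ satisfies {\rm(OSC)} in Case~I, {\rm(DC$_0$)} in Case~II, and {\rm(DC)} in Case~III.
\end{theorem}

\subsection{Observability}\label{int:obs}
The main result is the following.

\begin{theorem}\label{thm:obs}
Let $T>0$, let $G\subset[0,T]\times\T$ be measurable, and let $\rho,a>0$ and $q\ge0$ be real analytic on $\T$. Then \eqref{eq:obs} holds if and only if $G$ satisfies
\begin{itemize}
\item {\rm(GCC)} and {\rm(OSC)} in Case I;
\item {\rm(GCC)} and {\rm(DC$_0$)} in Case II;
\item {\rm(GCC)} and {\rm(DC)} in Case III.
\end{itemize}
\end{theorem}

Case I is the theorem of \cite{NWX} after a change of variables. Cases II and III are new. In these cases the second condition is automatic for large sets.

\begin{corollary}\label{cor:area}
In Cases II and III, suppose that $\iint_G\d y\d t>L^2/2$. Then unique continuation holds on $G$, and \eqref{eq:obs} is equivalent to {\rm(GCC)}. For $T\ge L$ the constant $L^2/2$ is optimal.
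\end{corollary}

Analyticity cannot be weakened to smoothness in Theorem \ref{thm:obs}; see Remark \ref{rem:smooth}. The criterion does remain valid for generic rough, time-dependent potentials. Let $\mathcal O(G)$ be the set of $V\in L^\infty((0,T)\times\T_L)$ for which the solutions of \eqref{eq:pot} satisfy
\[
\|v_0\|_{L^2}^2+\|v_1\|_{H^{-1}}^2\le C_V\iint_G|v|^2\d y\d t.
\]
By duality, this inequality expresses exact controllability in $H^1\times L^2$ with controls in $L^2(G)$.

\begin{theorem}\label{thm:gen}
If $G$ satisfies {\rm(GCC)} and {\rm(DC)}, then $\mathcal O(G)$ is open and dense in $L^\infty$, and it contains every analytic $V(y)\not\equiv0$. Otherwise $\mathcal O(G)$ is empty.
\end{theorem}

\subsection{Higher dimensions}\label{int:high}
By Theorems \ref{thm:ucp} and \ref{thm:obs}, observability on the circle is equivalent to (GCC) together with unique continuation. This fails on $\T^d$.

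\begin{theorem}\label{thm:high}
Let $d\ge2$, $T>0$ and $\varepsilon>0$. There is a Borel set $G\subset[0,T]\times\T^d$ in which every ray $t\mapsto x_0+t\omega$, $|\omega|=1$, spends time at least $(\frac12-\varepsilon)T$, and on which $\partial_t^2u=\Delta u$ has the unique continuation property but is not observable.
\end{theorem}

The construction follows the asymptotic symmetry scheme of \cite{X,NX}, in which two profiles cancel on part of each of a sequence of disjoint packets. There the second profile is produced by reflection at the boundary. We use two nearly parallel plane waves, so no boundary is needed.

\medskip
\noindent{\it Organization of the paper.} Sections \ref{sec:ex}--\ref{sec:high} prove the statements of Sections \ref{int:ex}--\ref{int:high}, in that order. Two standard lemmas are proved in Appendix \ref{app}.

\section{The examples}\label{sec:ex}
Suppose that a connected open set $U$ lies in a diamond set, up to a null set. On a small rectangle in $U$, the index $(k,n)$ of the diamond containing a point is a.e.\ a function of $\xi$ alone, and also of $\eta$ alone. It is therefore a.e.\ constant. By connectedness, $U$ lies in a single diamond. Two such sets $U$ with overlapping projections on one of the axes lie in the same diamond.

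\medskip
{\it The checkerboard.} The set $G_1$ satisfies (GCC) with $c_0=L$, and violates (OSC) with $A=B=(0,L/2)+L\Z$. It contains the parts in $\{t>0\}$ of the squares
\[
(0,\tfrac L2)\times(0,\tfrac L2),\qquad(L,\tfrac{3L}2)\times(0,\tfrac L2),\qquad(L,\tfrac{3L}2)\times(L,\tfrac{3L}2).
\]
If (DC) failed, these three parts would lie in one diamond. This is impossible, since the sides of that diamond have length at most $L$. By Theorem \ref{thm:obs}, every equation in Cases II and III is observable on $G_1$.

\medskip
{\it The full diamond.} The set $G_2$ satisfies (GCC). It also satisfies (OSC): if $\chi_A(\xi)=\chi_B(\eta)$ a.e.\ on a square of side $L$, both functions equal the same constant. For $\rho=a=q=1$ we have $G_2=\{|x|+|t-\pi|<\pi\}$. Consider the solution whose data at $t=\pi$ are $(\cosh x,0)$, $|x|\le\pi$. It equals $\cosh x$ throughout $G_2$, so \eqref{eq:obs} fails.

\begin{remark}[Smooth coefficients]\label{rem:smooth}
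Let $\rho=a=1$, and let $q\ge0$ be smooth, nonzero, and zero on $[-2,2]$. We work on the time interval $[-\pi,\pi]$. Let $v$ solve \eqref{eq:pot} with $V=q$ and data $(0,2\delta_{-1}-2\delta_1)$. By finite speed of propagation, $v=\chi_{(-1,1)}(\xi)-\chi_{(-1,1)}(\eta)$ on $(-2,2)^2$, and $v=0$ on $D=(1,2\pi-1)^2$. Hence $v$ vanishes on the set $G$ formed by
\[
(-1,1)^2,\qquad D,\qquad(1,2)\times(-2,-1)
\]
and their translates. The first two diamonds give (GCC). The third has projections overlapping those of $D$ and of $\tau^{-1}D$, which gives (DC). Since $q-\partial_x^2$ is invertible, $v=\partial_tu$ for a solution of \eqref{eq:wave}. So \eqref{eq:obs} fails.
\end{remark}

\section{Diamond condition}

\subsection{Reduction to a potential}
We need two standard facts, proved in Appendix \ref{app}. Set
\[
\sigma=(\rho a)^{1/4},\qquad
\cH_0=\begin{cases}\{(v_0,v_1)\in\cH:\langle v_1,\sigma\rangle=0\}&\text{in Cases I and II},\\ \cH&\text{in Case III}.\end{cases}
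\]

\begin{lemma}\label{lem:liou}
The potential $V=q/\rho+\sigma^{-1}\partial_y^2\sigma$ is analytic in $y$, and $V\equiv0$ exactly in Case~I. The map $u\mapsto v=\sigma\partial_tu$ sends the solutions of \eqref{eq:wave} onto the solutions of \eqref{eq:pot} with data in $\cH_0$. Moreover $(v,\partial_tv)(t)\in\cH_0$ for all $t$, and $E(u)\asymp\|(v_0,v_1)\|_\cH^2$.
\end{lemma}

Let $X\simeq L^2(0,L)^2\times\R$ be the space of pairs $(f,g)\in L^2_{\rm loc}(\R)^2$ such that $f(\cdot+L)=f+c$ and $g(\cdot+L)=g-c$ for some $c\in\R$. Put $\Pi(f,g)=(f+g,f'-g')$.

\begin{lemma}\label{lem:lin}
The map $\Pi:X\to\cH$ is onto and has a one-dimensional kernel. For $V\in L^\infty(\R\times\T_L)$, the solution of \eqref{eq:pot} with data $\Pi(f,g)$ is
\begin{equation}\label{eq:rep}
v=f(\xi)+g(\eta)+r(\xi,\eta),
\end{equation}
where $r$ is continuous. For each $S>0$, the operator $(v_0,v_1)\mapsto r$ is compact from $\cH$ to $C([-S,S]\times\T_L)$. It is an entire function of the complexified potential $V\in L^\infty$.
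\end{lemma}

We always define $v$ pointwise by \eqref{eq:rep}, with finite Borel representatives of $f$ and $g$. With $p=V/4$, the equation reads $\partial_\xi\partial_\eta v=pv$. Since $r$ is continuous, for {\it all} $\xi,\xi_0,\eta,\eta_0$ we have
\begin{equation}\label{eq:par}
v(\xi,\eta)-v(\xi,\eta_0)-v(\xi_0,\eta)+v(\xi_0,\eta_0)=\int_{\xi_0}^\xi\int_{\eta_0}^\eta pv.
\end{equation}
This gives uniqueness for the Goursat problem in the following form.

\begin{lemma}\label{lem:gour}
Let $(\xi_0,\eta_0)$ lie in a diamond $I\times J$. If $v(\xi,\eta_0)+v(\xi_0,\eta)-v(\xi_0,\eta_0)=0$ for a.e.\ $(\xi,\eta)\in I\times J$, then $v=0$ a.e.\ in $I\times J$.
\end{lemma}
\begin{proof}
By \eqref{eq:par}, $v=\int_{\xi_0}^\xi\int_{\eta_0}^\eta pv$ a.e.\ in $I\times J$. So $|v|\le M$ a.e.\ there, for some $M$. Iteration gives $|v|\le M(\|p\|_\infty|I||J|)^n/(n!)^2$ for every $n$.
\end{proof}

\subsection{Necessary for unique continuation}

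\begin{proof}[Proof of Proposition \ref{prop:inv}]
Let $G$ lie, up to a null set, in the diamond set generated by $\{I_k\times J_k\}_{k\in K}$. Discard the diamonds that miss $\{0\le t\le T\}$. This cannot create a full diamond, because a full diamond leaves no room for another one. Translating the remaining diamonds by powers of $\tau$, we may assume that they lie in a bounded set. Let $(\xi_k,\eta_k)$ be their centres.

\smallskip
{\it Step 1. A Fredholm operator.} Complete $\bigcup I_k$ and $\bigcup J_k$ to bounded measurable fundamental domains $F=P\sqcup\bigcup I_k$ and $F'=Q\sqcup\bigcup J_k$ of $\R/L\Z$. The map $(f,g)\mapsto(f|_F,g|_{F'},c)$ is an isomorphism from $X$ onto $L^2(F)\times L^2(F')\times\R$. Define $\Lambda(f,g)=(f^*,g^*,c)$, where $f^*=f$ on $P$, $g^*=g$ on $Q$, and
\begin{align*}
f^*(\xi)&=f(\xi)+r(\xi,\eta_k)&&\text{on }I_k,\\
g^*(\eta)&=g(\eta)+r(\xi_k,\eta)-r(\xi_k,\eta_k)&&\text{on }J_k.
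\end{align*}
The added terms are bounded by twice the supremum of $|r|$ on a fixed compact set. By Lemma \ref{lem:lin}, $\Lambda$ is a compact perturbation of an isomorphism. So it is Fredholm of index zero.

\smallskip
{\it Step 2. Counting dimensions.} Let $\Sigma$ be the space of triples $(f^*,g^*,c)$ such that $f^*=s_k$ on $I_k$ and $g^*=-s_k$ on $J_k$, for some constants $s_k$. On $I_k\times J_k$, formula \eqref{eq:rep} gives
\[
v(\xi,\eta_k)+v(\xi_k,\eta)-v(\xi_k,\eta_k)=f^*(\xi)+g^*(\eta).
\]
By Lemma \ref{lem:gour}, every solution with data in $\Pi\Lambda^{-1}(\Sigma)$ vanishes a.e.\ in $G$. Since the index is zero,
\[
\dim\Lambda^{-1}(\Sigma)=\dim\ker\Lambda+\dim(\Sigma\cap\operatorname{ran}\Lambda)\ge\dim\Sigma.
\]
Hence $\dim\Pi\Lambda^{-1}(\Sigma)\ge\dim\Sigma-1$. This number is infinite if $P$ or $Q$ has positive measure. Otherwise it equals $\#K\ge1$, and $\#K=1$ only for a full diamond.
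\end{proof}

\section{Unique continuation property}
In Sections \ref{sec:tail}--\ref{sec:zero}, $V=V(y)$ is analytic, $L$-periodic and not identically zero. We first show that no wave stays between two parallel characteristics. We deduce that zero sets are convex along characteristics, and then that they are diamond sets.

\subsection{Every wave has a tail}\label{sec:tail}
Let $\Delta(k)$ be the trace of the monodromy matrix of Hill's equation $-\psi''+V\psi=k^2\psi$. We use the following classical facts \cite{MW}. The matrix has determinant one. The function $\Delta$ is entire, and $|\Delta(k)|\le C\ee^{L|k|}$. The eigenvalues of $-\partial_y^2+V$ on $\T_L$ are the numbers $k^2$ with $\Delta(k)=2$. Finally,
\begin{equation}\label{eq:disc}
\Delta(k)=2\cos kL+\frac{\sin kL}{k}\int_0^LV+O(k^{-2}),\qquad k\to+\infty.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $z\in L^2_{\rm loc}(\R^2)$, not assumed periodic, solve $(\partial_t^2-\partial_y^2+V)z=0$ and vanish for $|y-t|>R$. Then $z=0$.
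\end{lemma}
\begin{proof}
After mollifying in $t$ and increasing $R$, the equation shows that we may take $z$ smooth. Suppose that $z(\cdot,y_0)\not\equiv0$. The function $\psi(y,k)=\int z(t,y)\ee^{\ii kt}\d t$ is entire in $k$ and solves Hill's equation in $y$. Put $\psi_n(k)=\psi(y_0+nL,k)$. By the Cayley--Hamilton theorem,
\[
\psi_{n+1}+\psi_{n-1}=\Delta\psi_n.
\]
This recurrence implies that $\psi_{n+1}\psi_{n-1}-\psi_n^2$ does not depend on $n$. That expression is also the Fourier transform of a function supported in $|t-2y_0-2nL|\le2R$. These intervals are disjoint for distant values of $n$, so it vanishes.

The meromorphic function $\mu=\psi_1/\psi_0$ therefore satisfies $\mu^2+1=\Delta\mu$. It has no poles and no zeros, and $|\mu|\le|\Delta|+1$. By Hadamard's theorem $\mu=\gamma\ee^{\beta k}$, so
\[
\Delta(k)=\gamma\ee^{\beta k}+\gamma^{-1}\ee^{-\beta k}.
\]
By \eqref{eq:disc}, $\beta$ is purely imaginary. Then $\Delta(k)-2\cos kL$ is almost periodic on $\R$ and tends to zero, so it vanishes identically.

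We finish with Ambarzumian's argument \cite{A}. Since $\Delta=2\cos kL$, the operator $-\partial_y^2+V$ on $\T_L$ is nonnegative, and \eqref{eq:disc} gives $\int_0^LV=0$. Its quadratic form thus vanishes at the constant function $1$, which must lie in its kernel. This means $V\equiv0$, a contradiction.
\end{proof}

Without periodicity there are nontrivial wave equations without tails; see \cite{BS}.

\subsection{Convexity along characteristics}
The next lemma is the main step. We differentiate the observation repeatedly, as in Kalman's rank test, but only almost everywhere on a measurable set. This requires no extra regularity of $v$.

\begin{lemma}\label{lem:conv}
Let $v$ solve \eqref{eq:pot}. Fix $J=(\eta_0,\eta_1)$, and let $N=\{\xi:v(\xi,\eta_0)=v(\xi,\eta_1)=0\}$. For a.e.\ $\xi\in N$, we have $v(\xi,\cdot)=0$ a.e.\ in $J$.
\end{lemma}
\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(J)$. Define operators and vectors on this space by
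\[
(\cB(\xi)h)(\eta)=\int_{\eta_0}^\eta p(\xi,s)h(s)\d s,\qquad\phi_0(\xi)=p(\xi,\cdot),\qquad\phi_{n+1}=\phi_n'+\cB^*\phi_n.
\]
Here $p(\xi,\eta)=\frac14V(\frac{\xi+\eta}2)$, and $V$ extends holomorphically to a strip. So $\cB$ and all $\phi_n$ are analytic functions of $\xi\in\R$.

\smallskip
{\it Step 1. Orthogonality relations.} Set $W(\xi)=v(\xi,\cdot)-v(\xi,\eta_0)\in L^2(J)$ and $b(\xi)=v(\xi,\eta_1)-v(\xi,\eta_0)$. By \eqref{eq:par}, both are locally absolutely continuous, with
\[
W'(\xi)=\cB(\xi)v(\xi,\cdot),\qquad b'(\xi)=\langle\phi_0(\xi),v(\xi,\cdot)\rangle\qquad\text{a.e.}
\]
On $N$ we have $v(\xi,\cdot)=W(\xi)$ and $b=0$. The derivative of an absolutely continuous function vanishes a.e.\ on its zero set. Hence $\langle\phi_0,W\rangle=0$ a.e.\ on $N$.

The function $\langle\phi_n,W\rangle$ is locally absolutely continuous, and its derivative equals $\langle\phi_{n+1},W\rangle$ a.e.\ on $N$. By induction, almost every $\xi_0\in N$ satisfies
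\begin{equation}\label{eq:orth}
\langle\phi_n(\xi_0),W(\xi_0)\rangle=0\qquad\text{for all }n\ge0.
\end{equation}

\smallskip
{\it Step 2. A wave without a tail.} Fix such a $\xi_0$. Solve the linear equation $Y'=\cB Y$ in $L^2(J)$ with $Y(\xi_0)=W(\xi_0)$. The solution is analytic on $\R$, and the $n$-th derivative of $\langle\phi_0,Y\rangle$ is $\langle\phi_n,Y\rangle$. By \eqref{eq:orth}, $\langle\phi_0,Y\rangle\equiv0$.

Let $z(\xi,\eta)=Y(\xi)(\eta)$ for $\eta\in J$, and $z=0$ otherwise. Then
\[
\partial_\xi z(\xi,\eta)=\int_{-\infty}^\eta p(\xi,s)z(\xi,s)\d s\qquad\text{on }\R^2.
\]
Indeed, for $\eta\in J$ this is the equation for $Y$, and for $\eta>\eta_1$ the right side is $\langle\phi_0,Y\rangle=0$. Thus $\partial_\xi\partial_\eta z=pz$, and Lemma \ref{lem:tail} gives $z=0$. Since $Y$ is continuous, $v(\xi_0,\cdot)=Y(\xi_0)=0$ in $L^2(J)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}\label{sec:zero}
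Let $Z=\{v=0\}$, and let $\Omega$ be the union of all diamonds in which $v=0$ a.e. The set $\Omega$ is open and $\tau$-invariant, and $v=0$ a.e.\ in $\Omega$.

\smallskip
{\it Step 1. Almost every section of $Z$ is an interval, up to a null set.} Consider the triples $(\xi,\eta_0,\eta_1)$ with
\[
\eta_0<\eta_1,\qquad v(\xi,\eta_0)=v(\xi,\eta_1)=0,\qquad\int_{\eta_0}^{\eta_1}|v(\xi,\eta)|\d\eta>0.
\]
They form a Borel set, which is null by Lemma \ref{lem:conv} and Fubini's theorem. So for a.e.\ $\xi$, the function $v(\xi,\cdot)$ vanishes a.e.\ between almost every pair of points of $Z_\xi=\{\eta:(\xi,\eta)\in Z\}$. If $|Z_\xi|>0$, let such pairs tend to the essential infimum and supremum of $Z_\xi$. This proves the claim for vertical sections. Time reversal exchanges $\xi$ and $\eta$, and gives it for horizontal sections.

\smallskip
{\it Step 2. The set $Z\setminus\Omega$ is null.} By Step 1 and Fubini's theorem, for a.e.\ $(\xi_0,\eta_0)\in Z$ we have $v(\xi_0,\cdot)=0$ a.e.\ near $\eta_0$, and $v(\cdot,\eta_0)=0$ a.e.\ near $\xi_0$. Such a point belongs to $\Omega$ by Lemma \ref{lem:gour}.

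\smallskip
{\it Step 3. Two diamonds in $\Omega$ with overlapping projections lie in a third diamond in $\Omega$.} Let them be $I\times J$ and $I'\times J'$, say with $I\cap I'\ne\emptyset$. Let $\widehat J$ be the convex hull of $J\cup J'$. By Step 1, $v(\xi_0,\cdot)=0$ a.e.\ in $\widehat J$ for a.e.\ $\xi_0\in I\cap I'$. For a.e.\ $(\xi_0,\eta_0)\in(I\cap I')\times J$ we also have $v(\xi_0,\eta_0)=0$, and $v(\cdot,\eta_0)=0$ a.e.\ in $I$. Lemma \ref{lem:gour} gives $I\times\widehat J\subset\Omega$. Likewise $I'\times\widehat J\subset\Omega$. So $(I\cup I')\times\widehat J\subset\Omega$.

\smallskip
{\it Step 4. Maximal rectangles.} For $m\in\Omega$, let $R(m)$ be the union of the diamonds in $\Omega$ that contain $m$. By Step 3 this union is directed, so $R(m)$ is a product of open intervals. If $R(m)$ and $R(m')$ have overlapping projections, Step 3 gives a diamond in $\Omega$ containing both $m$ and $m'$. A second use of Step 3 gives $R(m)=R(m')$. Distinct rectangles therefore have disjoint projections on both axes, and there are at most countably many.

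The translation $\tau$ permutes these rectangles. If $\tau^nR=R$ for some $n\ne0$, then $R=\R^2$ and $v=0$, which is excluded. So the $\tau^nR$ are distinct, and the sides of $R$ have length at most $L$. Choosing one rectangle $I_k\times J_k$ in each orbit shows that $\Omega$ is a diamond set. Its area in $\R\times\T_L$ is $\frac12\sum_k|I_k||J_k|\le L^2/2$. \qed

\subsection{Proof of Theorem \ref{thm:ucp}}
By Lemma \ref{lem:liou}, unique continuation fails exactly when some nonzero solution $v$ with data in $\cH_0$ vanishes a.e.\ in $G$.

\smallskip
{\it Case III.} Here $\cH_0=\cH$. Combine Proposition \ref{prop:inv} and Theorem \ref{thm:zero}.

\smallskip
{\it Case II.} Since $\cH_0$ has codimension one, (DC$_0$) is necessary by Proposition \ref{prop:inv}. Conversely, assume (DC$_0$) and suppose that such a $v\ne0$ exists. By Theorem \ref{thm:zero}, its zero set is a full diamond. A full diamond contains a circle $\{t=t_0\}$ with one point $y_0$ removed. So $(v,\partial_tv)(t_0)\in L^2\times H^{-1}$ is supported at $y_0$, and equals $(0,c\,\delta_{y_0})$. This pair lies in $\cH_0$, so $c\,\sigma(y_0)=0$. Hence $v=0$, a contradiction.

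\smallskip
{\it Case I.} This case is due to \cite{NWX}; we include a short proof. Here $v=f(\xi)-g(\eta)$ with arbitrary $f,g\in L^2(\T_L)$. A pair $(A,B)$ violating (OSC) gives the nonzero solution $\chi_A(\xi)-\chi_B(\eta)$, which vanishes in $G$. Conversely, assume (OSC) and let $v=0$ a.e.\ in $G$. For every $s\in\R$, the sets $\{f>s\}$ and $\{g>s\}$ are then both null or both of full measure. So $f$ and $g$ equal the same constant, and $v=0$. \qed

\section{Observability}

\subsection{GCC is equivalent to weak observability}
Let $O_V:\cH\to L^2(G)$ map the data of \eqref{eq:pot} to $v|_G$. Call an operator {\it upper semi-Fredholm} if it has finite-dimensional kernel and closed range. For $V=0$ the next result is in \cite{NWX}, and our treatment of the cross term is a form of theirs.

\begin{proposition}\label{prop:weak}
Let $V\in L^\infty$. Then $O_V$ is upper semi-Fredholm if and only if $G$ satisfies {\rm(GCC)}.
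\end{proposition}
\begin{proof}
By Lemma \ref{lem:lin}, $O_V-O_0$ is compact. The restriction of $\Pi$ to periodic pairs is a Fredholm operator from $L^2(\T_L)^2$ to $\cH$. So $O_V$ is upper semi-Fredholm if and only if
\[
O:L^2(\T_L)^2\to L^2(G),\qquad O(f,g)=(f(\xi)+g(\eta))|_G,
\]
is upper semi-Fredholm. This holds if and only if $O^*O$ is Fredholm.

Let $\alpha(\xi)$ and $\beta(\eta)$ be the measures of the sections of $G$ in (GCC). Let $\kappa(\xi,\eta)=\sum_n\chi_G(\xi,\eta+nL)$, which is bounded. Since $\d\xi\d\eta=2\d y\d t$,
\[
2\|O(f,g)\|^2=\int_0^L\alpha f^2+\int_0^L\beta g^2+2\int_0^L\!\!\int_0^L\kappa(\xi,\eta)f(\xi)g(\eta)\d\xi\d\eta.
\]
Thus $2O^*O$ is multiplication by $(\alpha,\beta)$ plus a Hilbert--Schmidt operator. It is Fredholm exactly when $\alpha$ and $\beta$ are essentially bounded away from zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obs} and Corollary \ref{cor:area}}
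By Lemma \ref{lem:liou}, \eqref{eq:obs} says that $O_V|_{\cH_0}$ is bounded below. Equivalently, this restriction is injective and upper semi-Fredholm. Injectivity is unique continuation. Since $\cH_0$ is closed and of finite codimension, the second property is equivalent to (GCC) by Proposition \ref{prop:weak}. Theorem \ref{thm:obs} now follows from Theorem \ref{thm:ucp}.

A diamond set has area at most $L^2/2$, so a set of larger area satisfies (DC) and (DC$_0$). For optimality, let $T\ge L$ and take the diamond set generated by
\[
(L,2L-\delta)\times(0,L-\delta)\qquad\text{and}\qquad(2L-\delta,2L)\times(L-\delta,L).
\]
It satisfies (GCC) and violates (DC$_0$). Its area tends to $L^2/2$ as $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:gen}}
The operator $O_V$ depends only on the values of $V$ for $0<t<T$, and $V\in\mathcal O(G)$ means that it is bounded below. By Propositions \ref{prop:inv} and \ref{prop:weak}, this requires (DC) and (GCC).

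Assume both conditions. Theorem \ref{thm:zero} and Proposition \ref{prop:weak} show that $\mathcal O(G)$ contains every analytic $V(y)\not\equiv0$. It is open because $V\mapsto O_V$ is continuous.

Given $V\in L^\infty$, put $V_\lambda=1+\lambda(V-1)$ for $\lambda\in\mathbb C$. Since $1\in\mathcal O(G)$, the operator $O_1^*O_1$ is invertible. By Lemma \ref{lem:lin}, $O_1^*O_{V_\lambda}$ is an entire family of compact perturbations of it, equal to it at $\lambda=0$. The analytic Fredholm theorem \cite[Theorem VI.14]{RS} shows that $O_1^*O_{V_\lambda}$ is invertible outside a discrete set of $\lambda$. So $V_\lambda\in\mathcal O(G)$ for real $\lambda$ arbitrarily close to $1$. \qed

\section{Higher dimensions}\label{sec:high}

\subsection{Two uncorrelated profiles}
Fix an integer $M\ge\max(12,6/\varepsilon)$. Let $f(s)=(-1)^{\lfloor2s\rfloor}$. Let $g$ be $M$-periodic, with $g(s)=f(2^js)$ on $[j,j+1)$ for $0\le j<M$. Both functions have mean zero and take the values $\pm1$.

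\begin{lemma}\label{lem:corr}
Let $\ell_1,\ell_2$ be affine functions whose slopes have absolute values $\alpha,\beta$, with $m=\max(\alpha,\beta)>0$. For every bounded interval $I$,
\[
\Big|\int_If(\ell_1)g(\ell_2)\Big|\le\frac6M|I|+\frac{C_M}m.
\]
\end{lemma}
\begin{proof}
Consider first $f(\ell_1)f(\ell_2)$. We can cut $I$ into at most $2\min(\alpha,\beta)|I|+2$ intervals on which the slower factor is constant. On each, the faster factor has integral at most $1/(2m)$ in absolute value. Hence
\[
\Big|\int_If(\ell_1)f(\ell_2)\Big|\le\frac{\min(\alpha,\beta)|I|+1}{\max(\alpha,\beta)}.
\]
This also settles the case $\beta=0$.

If $\beta>0$, the line splits into blocks of length $1/\beta$ on which $g(\ell_2)=f(2^j\ell_2)$. Put $\nu_j=\min(\alpha,2^j\beta)/\max(\alpha,2^j\beta)$. On any subinterval of such a block, the integral of $f(\ell_1)g(\ell_2)$ is bounded both by $(\nu_j+2^{-j})/\beta$ and by $2^M/m$. Since $\sum_j\nu_j\le4$, each full period of length $M/\beta$ contributes at most $6/\beta$. The rest of $I$ meets at most $2M$ blocks.
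\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}
Functions compactly supported in $x\in\R^d$ are periodized, and $\|\cdot\|$ is the norm of $L^2((0,T)\times\T^d)$.

\smallskip
{\it Step 1. Geometric optics.} Let $\varphi\in C_c^\infty(B(0,1))$, $|\omega|=1$ and $h\in\{f,g\}$. We claim that there are solutions $u_\lambda$ with
\begin{equation}\label{eq:go}
\big\|\partial_tu_\lambda-\varphi(x-t\omega)\,h(\lambda(x\cdot\omega-t))\big\|\to0\qquad\text{as }\lambda\to\infty.
\end{equation}
First replace $h$ by a trigonometric polynomial of mean zero, with periodic primitive $h_1$. Put $U=-\lambda^{-1}\varphi(x-t\omega)h_1(\lambda(x\cdot\omega-t))$. The terms containing derivatives of $h_1$ cancel in $(\partial_t^2-\Delta)U$, which is therefore $O(\lambda^{-1})$. The energy estimate gives \eqref{eq:go} for the solution with the same data as $U$.

As $\lambda\to\infty$, the error caused by the replacement tends to a fixed multiple of the mean square distance between the two profiles. This distance can be made arbitrarily small, and the claim follows.

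\smallskip
{\it Step 2. The set.} Fix $0<\delta<\min(1,T/2)$, disjoint balls $B_n\subset B(0,\delta)$, and $\varphi_n\in C_c^\infty(B_n)$ of unit $L^2$ norm. Let $\omega_n^\pm=\cos\theta_n\,e_1\pm\sin\theta_n\,e_2$, with $\theta_n\in(0,1)$ so small that $\|\varphi_n(x-t\omega_n^\pm)-\varphi_n(x-te_1)\|\le1/n$. For large $\lambda_n$, chosen below, set
\[
f_n=f(\lambda_n(x\cdot\omega_n^+-t)),\qquad g_n=g(\lambda_n(x\cdot\omega_n^--t)).
\]
Let $G$ be the complement in $[0,T]\times\T^d$ of the projection of $\bigcup_n\{x-te_1\in B_n,\ f_n\ne g_n\}$.

Along a ray of direction $\omega$, the two phases have slopes of absolute value $\lambda_n(1-\omega\cdot\omega_n^\pm)$. The larger is at least $m_n=\lambda_n(1-\cos\theta_n)$. At most $N=N(T,d)$ lifts of the ray meet $\{|x-te_1|<1\}$. Each lift meets each tube $\{x-te_1\in B_n\}$ during a time interval, and all these intervals are disjoint. The indicator of $\{f_n\ne g_n\}$ is $(1-f_ng_n)/2$. By Lemma \ref{lem:corr}, the time spent outside $G$ is at most
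\[
\Big(\frac12+\frac3M\Big)T+NC_M\sum_n\frac1{m_n}.
\]
This is at most $(\frac12+\varepsilon)T$ if the $\lambda_n$ are large enough.

\smallskip
{\it Step 3. Observability fails.} The function $F_n=\varphi_n(x-te_1)(f_n-g_n)$ vanishes on $G$. Applying Lemma \ref{lem:corr} along the rays of direction $e_1$ gives
\[
\|F_n\|^2\ge2T(1-6/M)-2C_M/m_n\ge T-o(1).
\]
By \eqref{eq:go}, for $\lambda_n$ large enough there are solutions $u_n$ with $\|\partial_tu_n-F_n\|\le3/n$. Then $\partial_tu_n\to0$ in $L^2(G)$, while $E(u_n)\ge\|\partial_tu_n\|^2/T\ge1-o(1)$.

\smallskip
{\it Step 4. Unique continuation holds.} Let $\partial_tu=0$ a.e.\ in $G$. Its Fourier coefficients in the variables other than $y=x_2$ solve \eqref{eq:pot} with constant potentials. They vanish on $(0,T)\times(\delta,2\pi-\delta)$. Use finite speed of propagation with the roles of $t$ and $y$ exchanged. Since $\delta<T/2$, they vanish near the circle $t=T/2$. Hence $\partial_tu\equiv0$, so $u$ is harmonic in $x$ and therefore constant. \qed

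\appendix
\section{Proofs of Lemmas \ref{lem:liou} and \ref{lem:lin}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:liou}]
The map $x\mapsto y$ is an analytic diffeomorphism, so $V$ is analytic. It vanishes in Case I. Conversely, if $V\equiv0$, then $\partial_y^2\sigma=-q\sigma/\rho$. Integration over $\T_L$ gives $q\equiv0$, and then $\sigma$ is constant.

In the variable $y$, equation \eqref{eq:wave} reads $\partial_t^2u-\sigma^{-2}\partial_y(\sigma^2\partial_yu)+(q/\rho)u=0$. So $w=\sigma u$ solves $\partial_t^2w+Hw=0$, where $H=-\partial_y^2+V$. Since $\rho\d x=\sigma^2\d y$, integration by parts gives
\[
\int_\T\rho|\partial_tu|^2\d x=\|\partial_tw\|_{L^2}^2,\qquad\int_\T\big(a|\partial_xu|^2+q|u|^2\big)\d x=\langle Hw,w\rangle.
\]
Thus $H:H^1\to H^{-1}$ is symmetric, nonnegative and Fredholm. Its kernel is $\R\sigma$ in Cases I and II, and $\{0\}$ in Case III. Its range is the annihilator of its kernel. Both $\langle Hw,w\rangle$ and $\|Hw\|_{H^{-1}}^2$ are comparable to the squared $H^1$ distance from $w$ to the kernel. Finally, $v=\partial_tw$ satisfies $(v,\partial_tv)=(\partial_tw,-Hw)$. The remaining claims follow.
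\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
If $h$ is a primitive of $v_1$ on $\R$, then $\Pi(\frac{v_0+h}2,\frac{v_0-h}2)=(v_0,v_1)$. The kernel of $\Pi$ is spanned by $(1,-1)$. The free solution with data $\Pi(f,g)$ is $v^0=f(\xi)+g(\eta)$. Duhamel's formula gives $v=v^0+r$, with
\[
r=-\mathcal K(Vv),\qquad\mathcal Kh(t,y)=\frac12\int_0^t\int_{y-(t-s)}^{y+(t-s)}h(s,y')\d y'\d s.
\]
On $C([-S,S];L^2)$, the operator $(\mathcal KV)^n$ has norm at most $(\|V\|_\infty S^2)^n/(2n)!$. So $v=\sum_n(-\mathcal KV)^nv^0$ converges and is entire in $V$.

Moving $(t,y)$ by a distance $\delta$ changes the triangle of integration by a set of area $O(\delta)$. By the Cauchy--Schwarz inequality, $\mathcal K$ is bounded from $L^2((-S,S)\times\T_L)$ to $C^{1/2}([-S,S]\times\T_L)$. Compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\end{document}
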